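\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ch}{\mathrm{ch}}

\title{Freezing transitions in exponential random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the phase diagram of two-parameter exponential random graphs into the repulsive half-plane. For every subgraph $H$, the Erd\H os--R\'enyi phase either fills that half-plane or ends on a single curve of first order transitions. For every $H$ containing a triangle we classify the phases at high edge density. Unless $H$ is itself a triangle, the graph freezes one nearly independent set at a time.
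\end{abstract}

\section{Introduction}

An exponential random graph weights each simple graph on $n$ vertices according to its density of edges and its density of a fixed subgraph $H$. Chatterjee and Diaconis \cite{CD} expressed the limiting free energy as a maximum over graph limits. From their formula Radin and Yin \cite{RY} obtained the phase diagram for every $H$ when copies of $H$ are rewarded: there is one phase, cut by a first order curve with a critical endpoint. When copies of $H$ are penalized they treated stars, and a thin strip of parameters for other graphs. They asked what happens when $H$ is not bipartite.

Aristoff and Radin \cite{AR} proved that there is then a repulsive transition, without determining its order. Yin, Rinaldo and Fadnavis \cite{YRF} found Tur\'an graphs in the edge--triangle model in the limit of infinite parameters. More is known about neighboring problems. For lower tails in sparse random graphs, Chin \cite{Ch} proved that symmetry breaks at a single first order transition, and Huang and Li \cite{HL}, using work of Kwan and Pham \cite{KP}, found the optimizers for triangles. When edge and triangle densities are constrained, block phases were found numerically by Kenyon, Radin, Ren and Sadun \cite{KRRS}, and rigorously near extreme constraints by Radin and Sadun \cite{RS}. In the extremal problem at high density, where entropy plays no part, the parity of the girth of $H$ is decisive; see Fox and Wei \cite{FW} and Kim \cite{Ki}.

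We work with the model of \cite{RY} at finite parameters and with arbitrary $H$. We first determine the shape of the whole phase studied there, and the order of the transition on its boundary. Our main result then describes what lies beyond that boundary at high edge density.

\section{Statement of results}

Let $H$ be a finite simple graph with $p\ge2$ edges and no isolated vertices. A graph $G_n$ on $n$ vertices has probability
\[
\exp\bigl\{n^2[\beta_1t(K_2,G_n)+\beta_2t(H,G_n)-\psi_n]\bigr\},
\]
where $t$ is homomorphism density. Write $e(W)=t(K_2,W)$ and $I(w)=w\log w+(1-w)\log(1-w)$. By \cite{CD}, $\psi_n$ converges to
\begin{equation}\label{var}
\psi_\infty(\beta_1,\beta_2)=\max_W\Bigl\{\beta_1e(W)+\beta_2t(H,W)-\tfrac12\iint I(W)\Bigr\},
\end{equation}
the maximum being over graphons $W$. We identify equivalent graphons.

For $\beta_2<0$ put $\lambda=-2\beta_2$ and $\logit w=\log\frac w{1-w}$. The best constant in \eqref{var} is the unique solution $u$ of
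\[
\logit u=2\beta_1-p\lambda u^{p-1}.
\]
Put $q=1-u$. Then $(q,\lambda)$ are analytic coordinates on the lower half-plane, the level sets of $q$ are half-lines, and the \emph{high density region}
\[
\cR_\varepsilon=\{(\beta_1,\beta_2):\beta_2<0,\ q<\varepsilon\}
\]
is an infinite wedge. Call $H$ \emph{Sidorenko} if $t(H,W)\ge e(W)^p$ for all $W$.

\begin{theorem}\label{T1}
If $H$ is Sidorenko, $\psi_\infty$ is analytic at every point with $\beta_2\le0$. Otherwise there is a continuous function $s:\mathbb R\to(-\infty,0)$ with the following properties. For $s(\beta_1)<\beta_2\le0$ the only maximizer is constant and $\psi_\infty$ is analytic. For $\beta_2<s(\beta_1)$ no maximizer is constant. The derivative $\partial\psi_\infty/\partial\beta_2$ jumps at every point of the freezing curve $\beta_2=s(\beta_1)$.
\end{theorem}

\begin{remark}
The second case includes all nonbipartite graphs, and also any bipartite counterexample to Sidorenko's conjecture, such as the one announced in \cite{OA}.
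\end{remark}

\begin{definition}
A graphon is a \emph{$k$-solid} if $[0,1]$ splits into $k\ge2$ \emph{cells} of equal measure, and the graphon takes one value below $1/2$ within cells and one value above $1/2$ between cells. It is a \emph{$k$-mixture} if $[0,1]$ splits into $k\ge1$ such cells and a \emph{liquid} part $L$ of positive measure, with one value above $1/2$ on $L\times L$ and one value above $1/2$ between $L$ and the cells. A constant graphon has no cells.
\end{definition}

Let $A$ and $B$ be the numbers of pairs of adjacent and of disjoint edges in $H$, and let $N$ be the number of its shortest cycles. If $H$ contains a triangle then $3N\le A$, and we put
\[
\kappa=1-\frac NA,\qquad \tau_1=\frac1{2A(1-\sqrt\kappa)},\qquad
\tau_2=\frac{A+B/\sqrt\kappa}{A+B}\,\tau_1 .
\]
Here $\tau_1<\tau_2$ unless $H=K_3$.

\begin{theorem}\label{T2}
Let $H$ contain a triangle, and let $\varepsilon=\varepsilon(H)>0$ be small enough.
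\begin{enumerate}
\item[(a)] In $\cR_\varepsilon$ every maximizer is a constant, a solid or a mixture. Mixtures do not occur if $H=K_3$.
\item[(b)] In $\cR_\varepsilon$ the function $\psi_\infty$ is analytic wherever the maximizer is unique. The remaining points form a locally finite union of analytic arcs, and $\partial\psi_\infty/\partial\beta_1$ jumps at each of these points.
\item[(c)] Let $q\to0$ with $\lambda q/\log(1/q)\to\tau\in[0,\infty]$. If $\tau<\tau_1$, the maximizer is eventually constant. If $\tau_1<\tau<\tau_2$, all maximizers are eventually mixtures, with cells of measure $\sim q\tau_1/(\tau\sqrt\kappa)$ whose total measure tends to $(\tau-\tau_1)/(\tau_2-\tau_1)$. If $\tau>\tau_2$, they are eventually solids, with cells of measure $\sim q\,(A+B-\frac1{2\tau})/(A+B-N)$.
\item[(d)] Let $H\ne K_3$ and fix $\tau'\in(\tau_1,\tau_2)$. For small $q$ and $\lambda\le\tau'q^{-1}\log(1/q)$, the numbers of cells of two distinct maximizers differ by exactly one. In particular, on the freezing curve the constant coexists with a $1$-mixture. There is $\gamma>0$ such that, for each small $q$ and each $1\le k\le\gamma/q$, the unique maximizer is a $k$-mixture on some open interval of $\lambda$.
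\end{enumerate}
\end{theorem}

The next theorem treats the remaining graphs. It shows that the classification in (a) fails precisely when the girth is odd and at least five.

\begin{theorem}\label{T3}
If $H$ is a forest or has even girth, the only maximizer in $\cR_\varepsilon$ is constant when $\varepsilon$ is small. If $H$ has odd girth $g\ge5$, then:
\begin{enumerate}
\item[(a)] as $q\to0$, the freezing curve satisfies $\lambda\sim\log(1/q)/(Nq^{g-2})$;
\item[(b)] for every $\varepsilon>0$ and all large $k$, the unique maximizer is a $k$-solid on some nonempty open subset of $\cR_\varepsilon$;
\item[(c)] every $\cR_\varepsilon$ contains points at which no maximizer is a constant, a solid or a mixture.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
If the girth of $H$ is odd, the model has infinitely many phases.
\end{corollary}

As in \cite{RY}, a phase is a connected component of the set where $\psi_\infty$ is analytic, and a transition is of first order if a first derivative jumps. The corollary concerns the whole plane, so these phases cannot be joined by paths leaving $\cR_\varepsilon$. By Theorem~\ref{T1}, when $H$ is not Sidorenko the phase found by Radin and Yin is exactly $\{\beta_2>s(\beta_1)\}$ with their curve removed.

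\section{Proofs}

We start from the following result.

\begin{theorem}[{\cite[Sections 3 and 6]{CD}}]\label{TCD}
Formula \eqref{var} holds, and the cut distance from $G_n$ to the set of maximizers tends to zero in probability. Every maximizer is bounded away from $0$ and $1$ and satisfies
\[
\logit W_{xy}=2\beta_1+2\beta_2T_{xy}\quad\text{a.e.}
\]
Here $T_{xy}$ is half the sum, over oriented edges $ij$ of $H$, of the density of $H-ij$ in $W$ with $i,j$ placed at $x,y$.
\end{theorem}

Since $T_{xy}$ depends on $x,y$ only through the rows $W_x,W_y$, changes on null sets make this equation hold everywhere. We also use two standard facts. A cut limit of maximizers for convergent parameters is a maximizer. For every maximizer, $(e(W),t(H,W))$ is a subgradient of the convex function $\psi_\infty$.

Let $D_u(w)=I(w)-I(u)-I'(u)(w-u)$. For $\beta_2<0$ the maximizers are the minimizers of
\[
J(W)=\iint D_u(W)+\lambda\cE(W),\qquad
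\cE(W)=t(H,W)-u^p-pu^{p-1}(e(W)-u),
\]
and $J(u)=0$. If $J(W)\le0$ for a nonconstant $W$, then $J(W)<0$ at the same $q$ and every larger $\lambda$. We call this \emph{monotonicity in $\lambda$}.

The first proof rests on a cubic estimate of the kind used in \cite{Ch}, where it is credited to van der Poel and traced to work on constrained graphs.

\begin{proof}[Proof of Theorem~\ref{T1}]
If $H$ is Sidorenko then $\cE\ge0$, so $u$ is the only maximizer. It is analytic in the parameters, and the line $\beta_2=0$ is covered by \cite{RY}.

For general $H$ put $f=W-u$. Then $\cE=\sum u^{p-|F|}t(F,f)$, summed over sets $F$ of at least two edges of $H$. The stars centered at any one vertex have a nonnegative sum, by convexity of powers of the degree. A pair of disjoint edges contributes a square. Every other $F$ contains three edges of maximum degree at most two, so $|t(F,f)|\le\|f\|_2^3$ by the generalized H\"older inequality \cite{Fi}. Thus $\cE\ge-2^p\|f\|_2^3$. As $D_u(W)\ge2f^2$, a nonconstant maximizer satisfies
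\begin{equation}\label{gap}
\|f\|_2\ge2^{1-p}/\lambda,\qquad \cE(W)\le-2^{3-2p}\lambda^{-3}.
\end{equation}
Since $\cE\ge0$ on constants, limits of nonconstant maximizers are nonconstant. In $\{\beta_2\le0\}$ let $\mathcal C$ and $\mathcal S$ be the sets of parameters admitting a constant and a nonconstant maximizer. Both are closed, and $\mathcal S$ avoids $\lambda<2^{1-p}$.

Let $W$ be a nonconstant maximizer at a point of $\mathcal C\cap\mathcal S$. Stationarity of $W$ and of $u$ under multiplication by scalars gives
\[
0=J(W)=\iint\log\frac{1-W}{1-u}-(p-1)\lambda\bigl(t(H,W)-u^p\bigr).
\]
If $t(H,W)\ge u^p$, then $\cE(W)<0$ forces $e(W)>u$, and Jensen's inequality makes the right side negative. Hence $t(H,W)<u^p$.

So $\partial\psi_\infty/\partial\beta_2$ jumps at this point, and $W$ beats every constant when $\beta_2$ is lowered slightly. When $\beta_2$ is raised, convexity gives $t(H,\cdot)\ge u^p$ for all maximizers. They are therefore constant for small increases, since otherwise a limit would be a nonconstant maximizer with $t(H,\cdot)\ge u^p$. Thus on a vertical line each point of $\mathcal C\cap\mathcal S$ has $\mathcal C\setminus\mathcal S$ just above it and $\mathcal S\setminus\mathcal C$ just below it. By connectedness the line contains at most one such point.

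Suppose $t(H,W_0)<e(W_0)^p$. As $\beta_2\to-\infty$ with $\beta_1$ fixed, $u\to0$ and $\lambda u^{p-1}\to\infty$. The graphon $uW_0/e(W_0)$ has $J=O(u)-\gamma\lambda u^p<0$ with a fixed $\gamma>0$. So each vertical line contains exactly one point $s(\beta_1)$ of $\mathcal C\cap\mathcal S$. The regions above and below the graph of $s$ are the complements of $\mathcal S$ and $\mathcal C$. They are open, so $s$ is continuous.
\end{proof}

We now pass to high density and assume $A\ge1$. Put $U=1-W$. For a maximizer, one term of $2T_{xy}$ is at most $1-\int U_{xz}\,dz$, and the others are at most $1$. Therefore
\[
\logit U_{xy}-\logit q=\lambda(T_{xy}-pu^{p-1})\le\lambda\Bigl(p^2q-\tfrac12\int U_{xz}\,dz\Bigr).
\]
A row with integral above $2p^2q$ would be everywhere below $q$, which is absurd. Hence
\begin{equation}\label{deg}
\int_0^1U_{xz}\,dz\le2p^2q\quad\text{for all }x.
\end{equation}

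\emph{From now on we multiply the measure by $1/q$}, so that the vertex space $V$ has mass $|V|=1/q$. Put
\[
d_x=\int U_{xy}\,dy,\quad \bar d=q\int d_x\,dx,\quad
K_{xy}=\int U_{xz}U_{yz}\,dz,\quad t_x=\int U_{xy}K_{xy}\,dy .
\]
For a connected graph $F$ let $\langle F\rangle=q\int\prod_{ij\in F}U_{x_ix_j}$. If an edge set $F$ has components $F_i$, and its spanning forests have $r(F)$ edges, then $t(F,U)=q^{r(F)}\prod_i\langle F_i\rangle$.

A \emph{rooted integral} is an integral $\int\prod_{ij\in F}U_{x_ix_j}$ with one vertex, or two nonadjacent vertices, held fixed, and every other vertex connected to a root. When degrees are bounded, integration along a spanning forest shows that the $\langle F\rangle$ and the rooted integrals are $O(1)$. It also shows that moving a root from $x$ to $x'$ changes a rooted integral by $O(\|U_x-U_{x'}\|_1)$.

Let $\rho\le1/3$ be the number of triangles of $H$ divided by $A$, so that $\kappa=1-\rho$ if there are any. Put
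\[
b=B/A,\qquad \Theta=\lambda Aq,\qquad \sigma=\Theta^{-1}\log\frac{1-q}q .
\]
Expand $t(H,1-U)=\sum_F(-1)^{|F|}t(F,U)$. The sets with $r(F)=2$ are the pairs of edges and the triangles. So $E=J/(\lambda Aq^2)$ is given by
\begin{equation}\label{E}
E=\frac q\Theta\iint D_q(U)+q\int\bigl[(d_x-1)^2-\rho t_x\bigr]dx+b(\bar d-1)^2+q\Pi ,
\end{equation}
where $\Pi$ is a polynomial in the $\langle F\rangle$ whose coefficients are polynomials in $q$. Below, $C$ and $\gamma$ denote positive constants which may change from line to line.

The next lemma records the effect of changing edge values, reweighting vertices and deleting vertices. Conditions of the second kind are also used in \cite{RS}.

\begin{lemma}\label{L:opt}
Let $U$ minimize $E$, and put $c=1-b(\bar d-1)$ and $\alpha=2c-\sigma$. There is a number $\mu$ such that, after discarding a null set of vertices,
\begin{align}
S_{xy}:=\Theta^{-1}\logit U_{xy}&=\alpha-d_x-d_y+3\rho K_{xy}+q\Pi_{xy},\label{EL}\\
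c^2-\mu&=d_x^2-3\rho t_x+\frac2\Theta\int\log\frac{1-q}{1-U_{xy}}\,dy+q\Pi_x .\label{VE}
\end{align}
Here $\Pi_{xy}$ and $\Pi_x$ are linear combinations of rooted integrals, with coefficients polynomial in $q$ and the $\langle F\rangle$. For $Y\subset V$ let
\[
\Omega(Y)=\frac1\Theta\iint_{Y^2}D_q(U)+\int_Y\bigl[(d^Y_x-c)^2-\rho t_x^Y-\mu\bigr]dx,
\]
where a superscript $Y$ restricts all integrations to $Y$. If $q$ is small, $\sigma\le1$ and $|Z|\le1/(2q)$, then
\begin{equation}\label{del}
\Omega(V)-\Omega(V\setminus Z)\le Cq|Z|(1+|Z|).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{EL} is the equation of Theorem~\ref{TCD}, written for \eqref{E}. For a measure $\nu$ on $V$ with density at most $2$, put
\[
\mathcal F(\nu)=\Omega(\nu)+bq^{-1}(\bar d(\nu)-\bar d)^2+\Pi(\nu),
\]
where all integrals are taken against $\nu$ and $q,c,\mu$ are held fixed. If $\nu(V)=1/q$, then $(U,\nu)$ represents a graphon, and $\mathcal F(\nu)$ equals its value of $E/q$ plus a constant. So the first variation of $\mathcal F$ at the original measure is a constant function. Choose $\mu$ to make it vanish:
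\begin{equation}\label{mu}
\mu=\frac2\Theta\int D_q(U_{xy})\,dy+(d_x-c)^2+2\int U_{xy}(d_y-c)\,dy-3\rho t_x+q\Pi'_x,
\end{equation}
with $\Pi'_x$ of the same form as $\Pi_x$. Substituting $D_q(U)=\Theta U(S+\sigma)+\log\frac{1-U}{1-q}$ and \eqref{EL} gives \eqref{VE}.

We also have
\begin{equation}\label{D}
D_q(U)=I(U)+\Theta\sigma U-\log(1-q).
\end{equation}
For $\sigma\le1$ this shows that $\Theta^{-1}\int D_q(U_{xy})\,dy$ and $\mu$ are $O(1)$. Let $Y=V\setminus Z$ and $f_Y(z)=\mathcal F(z1_Y\,dx)$. This polynomial has bounded degree. Its coefficients are $O(1/q)$ and differ from those of $f_V$ by $O(|Z|)$. Since $f_V'(1)=0$, the choice $z=1/(1-q|Z|)$ gives
\[
f_V(1)\le f_Y(z)\le f_Y(1)+Cq|Z|^2 .
\]
Deleting $Z$ changes $\bar d$ and $\Pi$ by $O(q|Z|)$, and \eqref{del} follows.
\end{proof}

Until the end of the proof of Theorem~\ref{T2}, $H$ contains a triangle. We consider an arbitrary sequence of minimizers with
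\[
q\to0,\qquad \sigma\le1,\qquad \sigma\to\sigma_*=1/(A\tau),
\]
so that $\Theta\to\infty$. Assertions refer to all late terms of the sequence, and $o(1)$ is uniform in the vertices. Since we may pass to subsequences, this suffices to prove statements for all small $q$ and all $\sigma\le1$. We will find that the minimizer is constant at $\sigma=1$, where $\tau=1/A<\tau_1$. Monotonicity in $\lambda$ then covers $\sigma>1$.

Call a pair $xy$ a \emph{link} if $U_{xy}>\theta:=\Theta^{-2}$. Write $U=U'+U''$, where $U'$ is the part on links, and let $d',d''$ be the corresponding degrees. Replacing $U$ by $U'$ changes $K_{xy}$ and $t_x$ by $O(\theta)$. By \eqref{D},
\begin{equation}\label{ent}
\Theta^{-1}D_q(U)\ge(\sigma_*-o(1))\,U'.
\end{equation}
The weight of induced two-edge paths of $U'$ through $x$ is
\[
w_x=\iint\bigl[U'_{xy}U'_{xz}(1-U'_{yz})+2U'_{xy}U'_{yz}(1-U'_{xz})\bigr]dy\,dz ,
\]
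and the triangle integral of $U'$ equals $\int(d_x'^2-w_x/3)\,dx$. This leads to the function
\[
h_c(a_1,a_2)=(a_1+a_2-c)^2+\sigma_*a_1-\rho a_1^2,\qquad a_1,a_2\ge0,\quad c>0.
\]
It is strictly concave on each line $a_1+a_2=\text{const}$, so its minima lie on the axes. They are $(0,c)$ if $c\le\tau_1/\tau$, and $(m(c),0)$ if $c\ge\tau_1/\tau$, where $m(c)=(2c-\sigma_*)/(2\kappa)$. Define
\[
(c_*,\phi_*)=\begin{cases}
(1,1)&\text{if }\tau\le\tau_1,\\
\bigl(\tau_1/\tau,\ (\tau_2-\tau)/(\tau_2-\tau_1)\bigr)&\text{if }\tau_1<\tau<\tau_2,\\
\bigl(\text{the root of }c=1-b(m(c)-1),\ 0\bigr)&\text{otherwise.}
\end{cases}
\]
Put $m_*=m(c_*)$ and $\bar d_*=\phi_*c_*+(1-\phi_*)m_*$. In every case $c_*=1-b(\bar d_*-1)$ and $c_*\ge\kappa$.

Say that \emph{liquid is allowed} if $c_*\le\tau_1/\tau$. This holds when $\phi_*>0$, and it implies $\sigma_*>0$ and $\Theta=O(\log(1/q))$. Say that \emph{cells are allowed} if $c_*\ge\tau_1/\tau$. This holds when $\phi_*<1$, and it implies $m_*\ge c_*/\sqrt\kappa>c_*$. Finally, put
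\[
h=h_{c_*}-\min h_{c_*},\qquad \delta_x=h(d'_x,d''_x)+\rho w_x/3\ge0 .
\]

\begin{proposition}\label{P:lead}
We have $q\int\delta_x\,dx\to0$, $b(\bar d-\bar d_*)\to0$, $c\to c_*$ and $\mu\to\min h_{c_*}$.
\end{proposition}

\begin{proof}
Completing squares in \eqref{E} gives, with a constant $E_*$,
\begin{equation}\label{lead}
E=E_*+q\int\delta_x\,dx+b(\bar d-\bar d_*)^2+q\iint\bigl(\Theta^{-1}D_q(U)-\sigma_*U'\bigr)+o(1).
\end{equation}
As a competitor, cover a fraction $1-\phi_*$ of $V$ by cliques of mass $m_*+o(1)$. On the rest take a constant kernel of degree $c_*$, and put $0$ between different parts. By \eqref{D} this has $E=E_*+o(1)$. In view of \eqref{ent}, each of the three variable terms in \eqref{lead} tends to zero for the minimizer. This proves the first three claims.

Averaging \eqref{mu} over $x$ now shows that $\mu+o(1)$ is the average of
\[
h_{c_*}+d'\partial_1h_{c_*}+d''\partial_2h_{c_*}
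\]
evaluated at $(d',d'')$. The radial derivative vanishes at the minima, and the last claim follows.
\end{proof}

The main task is to pass from most vertices to all vertices. Fix a small $\eta_0>0$. Let $L=\{x:d'_x\le\eta_0\}$ if liquid is allowed, and $L=\emptyset$ otherwise.

\begin{lemma}\label{L:liq}
Vertices of $L$ have no links. They all have the same row, and their degree is $c_*+o(1)$.
\end{lemma}

\begin{proof}
We may assume that liquid is allowed, so $\mu\to0$. Let $x\in L$. Then $K_{xz}\le\eta_0+o(1)$ for all $z$, and $t_x=O(\eta_0)$. Since $S$ is bounded,
\[
0\le-\Theta^{-1}\log(1-U)\le CU'+2U/\Theta .
\]
So \eqref{VE} gives $d_x=c_*+O(\eta_0)$.

Suppose $xy$ is a link. Then $S_{xy}\ge-o(1)$, and \eqref{EL} gives $d_x-d_y\ge\sigma_*-O(\eta_0)$. By \eqref{EL} again, $S_{yz}\ge S_{xz}+\sigma_*/2$ for every $z$. Hence $U_{yz}\ge U''_{xz}/(2\theta)$, and $d_y\ge d''_x/(2\theta)\to\infty$, contradicting \eqref{deg}. Thus $x$ has no links, and \eqref{VE} improves to $d_x=c_*+o(1)$.

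For $x,x'\in L$, the mean value theorem and \eqref{EL} give
\[
U_{xy}-U_{x'y}=\Theta v_y\,(d_{x'}-d_x+\xi_y),\qquad 0\le v_y\le U_{xy}+U_{x'y}\le2\theta,
\]
where $\xi_y=3\rho(K_{xy}-K_{x'y})+q(\Pi_{xy}-\Pi_{x'y})$. Integrating gives $(d_x-d_{x'})(1+\Theta\int v)=\Theta\int v\xi$. Therefore
\[
\|U_x-U_{x'}\|_1\le2\Theta\int v|\xi|\le C\Theta(\theta+q)\|U_x-U_{x'}\|_1 .
\]
Since $\Theta(\theta+q)\to0$, the rows agree.
\end{proof}

\begin{proposition}\label{P:cells}
Up to a null set, $V$ is the disjoint union of $L$ and sets $Q_1,\dots,Q_k$ of mass $m_*+o(1)$, where $k=0$ unless cells are allowed. Moreover,
\begin{equation}\label{cold}
1-U\le e^{-\gamma\Theta}\ \text{ on }Q_i\times Q_i,\qquad
U\le qe^{-\gamma\Theta}\ \text{ on }Q_i\times(V\setminus Q_i).
\end{equation}
\end{proposition}

\begin{proof}
We construct the $Q_i$ and then show that deleting the leftover vertices would violate \eqref{del}. We use constants $\eta\ll\eta_1\ll\eta_0$. If cells are not allowed, take $k=0$ and omit the construction.

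\emph{Construction.} Recall that $\alpha\to2m_*-2\rho m_*$. Call $x$ an \emph{$\eta$-center} if $|d'_x-m_*|+d''_x+w_x\le\eta$. Put $\dist(x,y)=\|U'_x-U'_y\|_1$. For $a,a'\in[0,1]$, both $|a-a'|$ and $a(1-a)$ are at most $a(1-a')+a'(1-a)$. Hence
\begin{equation}\label{w}
\int U'_{xy}\dist(x,y)\,dy\le w_x,\qquad d'_x\int U'_{xz}(1-U'_{xz})\,dz\le w_x .
\end{equation}
Averaging the triangle inequality over $y$ with weight $U'_{xy}U'_{zy}$ shows that
\begin{equation}\label{near}
\text{if $x,z$ are $\eta_1$-centers and $K_{xz}\ge m_*/2$, then }\dist(x,z)\le5\eta_1/m_*\le\eta_0 .
\end{equation}

Let $x$ be an $\eta$-center, and put $Q(x)=\{y:\dist(x,y)\le\eta_0\}$. For $y\in Q(x)$ we have $|K_{yz}-K_{xz}|\le\eta_0+o(1)$ for all $z$. If $d_y>d_x+2\eta_0$, then \eqref{EL} would give $U_y<U_x$ everywhere, which is absurd. So $d_y=m_*+O(\eta_0)$. By \eqref{w}, $K_{xx}=m_*+O(\eta)$. Therefore
\[
S_{yz}=\rho m_*+O(\eta_0)\ge\gamma\qquad(y,z\in Q(x)).
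\]
This gives the first bound in \eqref{cold}. Together with \eqref{w}, it also gives $|Q(x)|=m_*+O(\eta/\eta_0)$.

If two $\eta$-centers have $K_{xx'}<m_*/2$, then $S\le-\rho m_*/2+O(\eta_0)$ on $Q(x)\times Q(x')$. So these sets are disjoint and no link joins them. Choose a maximal family $x_1,\dots,x_k$ of $\eta$-centers with this property for each pair, and put $Q_i=Q(x_i)$. These sets avoid $L$. By \eqref{near} they contain all $\eta$-centers. If an $\eta_1$-center $z$ has a link to $Q_i$, then \eqref{EL} gives $K_{x_iz}\ge\frac23m_*-O(\eta_0)$, so $z\in Q_i$ by \eqref{near}.

\emph{Deletion.} Let $X=V\setminus(L\cup\bigcup Q_i)$, and let $X_1\subset X$ consist of the vertices whose links to $\bigcup Q_i$ have positive mass. The zeros of $h$ are the allowed points among $(0,c_*)$ and $(m_*,0)$. So there are positive constants with $\delta_z\ge\delta(\eta)$ on $X$ and $\delta_z\ge\delta(\eta_1)$ on $X_1$, the second being independent of $\eta$. Proposition~\ref{P:lead} gives $|X|=o(1/q)$.

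Suppose $|X|>0$ along a subsequence. We may assume that either $|X|=o(|L|)$ or $|L|=O(|X|)$. Put $Z=X$ in the first case and $Z=X\cup L$ in the second, and let $Y=V\setminus Z$. Apply \eqref{ent} to the deleted pairs. Deleted triangles containing a pair that is not a link have total weight $O(\theta|Z|)$. Deleted induced paths of $U'$ have total weight at least $\frac13\int_Zw$. Thus
\begin{equation}\label{surg}
\Omega(V)-\Omega(Y)\ge\int_Z\delta_z\,dz+\int_Y\bigl[h(d'_y,d''_y)-h(d'^Y_y,d''^Y_y)\bigr]dy-o(|X|).
\end{equation}

If $L\subset Y$, Lemma~\ref{L:liq} shows that each $y\in L$ loses degree $O(|X|/|L|)=o(1)$. Since $h(0,a)=(a-c_*)^2$, the set $L$ contributes $o(|X|)$ to the second integral.

If $y\in Q_i$, then $d'^Y_y\ge m_*-C\eta/\eta_0$. On the segment between the two arguments of $h$ we therefore have
\[
\partial_2h=2(a_1+a_2-c_*)\ge0,\qquad \partial_1h=2\kappa(a_1-m_*)+2a_2\ge-C\eta/\eta_0 .
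\]
The $Q_i$ lose links only to $X_1$, so together they contribute at least $-C(\eta/\eta_0)|X_1|$. Choose $\eta$ so that $C\eta/\eta_0\le\delta(\eta_1)/2$. Then the right side of \eqref{surg} is at least $(\delta(\eta)/2-o(1))|X|$. By \eqref{del} the left side is at most $o(|X|)$. This contradiction proves $|X|=0$.

The $Q_i$ are now the classes of the relation $U>1/2$, so they do not depend on $\eta$. Hence $|Q_i|=m_*+o(1)$. For $y\in Q_i$ and $z\notin Q_i$ we have $K_{yz}=O(\theta)$ and $d_z\ge c_*-o(1)$. So $S_{yz}\le-\sigma-(m_*-c_*)+o(1)$, which gives the second bound in \eqref{cold}.
\end{proof}

If $|L|>0$, then \eqref{EL} gives $U=q^{1+o(1)}$ on $L\times L$. By \eqref{cold}, all but $o(1)$ of the degree of a liquid vertex lies in $L$. Consequently
\begin{equation}\label{phi}
\phi:=q|L|=q^{o(1)}.
\end{equation}

\begin{proposition}\label{P:sym}
The graphon $W=1-U$ is a constant, a solid or a mixture, with cells $Q_i$ and liquid part $L$.
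\end{proposition}

\begin{proof}
For $y,y'\in Q_i$, \eqref{EL} and \eqref{cold} give $\|U_y-U_{y'}\|_1\le C\Theta e^{-\gamma\Theta}\|U_y-U_{y'}\|_1$. So $U$ is a step function. Let $m_l$ be the masses of its parts, including $L$ if $|L|>0$. They are bounded below. For two cells $i,j$ put
\[
\Delta=|m_i-m_j|+|U_{ii}-U_{jj}|+\sum_{l\ne i,j}m_l|U_{il}-U_{jl}| .
\]
Exchanging the labels $i,j$ changes the measure by $O(\Delta)$ in total variation. It changes each row by $O(\Delta)$ in both $L^1$ and $L^\infty$. So it changes rooted integrals by $O(\Delta)$, and $S_{ii}-S_{jj}$ and $S_{il}-S_{jl}$ are $O(\Delta)$. By \eqref{cold}, the terms of $\Delta$ other than $|m_i-m_j|$ sum to $o(\Delta)$.

Up to errors $o(\Delta)$, it follows that
\[
d_i-d_j=m_i-m_j,\qquad t_i-t_j=m_i^2-m_j^2,\qquad S_{ii}-S_{jj}=-(2-3\rho)(m_i-m_j).
\]
Also $-\Theta^{-1}\log(1-U_{ii})=S_{ii}-\Theta^{-1}\log U_{ii}$ and $S_{ii}=\alpha-(2-3\rho)m_i+o(1)$. Subtracting \eqref{VE} at $j$ from \eqref{VE} at $i$ now gives
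\[
0=\bigl[2\alpha-3\kappa(m_i+m_j)\bigr](m_i-m_j)+o(\Delta).
\]
The bracket tends to $-2\kappa m_*\ne0$, so $\Delta=0$. Thus every transposition of cells preserves the graphon.
\end{proof}

What remains is a finite-dimensional problem. Describe a mixture by its liquid fraction $\phi$, its cell mass $m$, the degree $d=\phi U_{LL}/q$ inside the liquid, and
\[
\zeta=(1-U_{ii},\ U_{ij}/q,\ U_{iL}/q).
\]
The number of cells is $k=(1-\phi)/(qm)$. For a solid, put $\phi=0$ and omit $d$ and $\zeta_3$. A constant has $\phi=1$, with $m$ arbitrary. Pass to a subsequence on which $\phi\to\phi_0$.

Call a function of $(\phi,m,d)$ \emph{negligible} if it and its derivatives of order at most three are $O(q^\gamma)$ on a fixed real neighborhood of $(\phi_0,m_*,c_*)$, restricted to $\phi\ge2q^\eta$ for some fixed $\eta>0$. For solids, the same word refers to functions of $m$ alone.

\begin{lemma}\label{L:red}
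Suppose cells are allowed. On such a neighborhood, the equations \eqref{EL} for the entries of $\zeta$ have a unique small solution, analytic in $\phi,m,d,q,\lambda$. Substituting it in $E$ gives $\widehat E=E_0+R+\mathrm{const}$, where $R$ is negligible and
\[
E_0=(1-\phi)\bigl[(m-1)^2+\sigma m-\rho m^2\bigr]
+\phi\Bigl[(d-1)^2+\frac d\Theta\Bigl(\log\frac d\phi-1\Bigr)\Bigr]
+b\bigl((1-\phi)m+\phi d-1\bigr)^2 .
\]
With negligible functions $R_i$, a minimizer satisfies
\begin{align}
\bar d&=(1-\phi)m+\phi d+R_1,\label{r1}\\
2(d-c)+\Theta^{-1}\log(d/\phi)&=R_2&&\text{if }\phi>0,\label{r2}\\
2\alpha m-3\kappa m^2&=d^2+2d/\Theta+R_3&&\text{if }0<\phi<1.\label{r3}
\end{align}
\end{lemma}

\begin{proof}
On the union of the cells, write $U$ as $q\zeta_2$ plus a multiple of the indicator of lying in the same cell. Expand and integrate along spanning forests. This shows that the $\langle F\rangle$ and the rooted integrals are polynomials in $\phi,m,d,\zeta,q/\phi$ with bounded coefficients. We use these formulas also when $k$ is not an integer.

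Let $(\phi,m,d,\zeta)$ be complex and within $\eta$ of $(\phi_0,m_*,c_*,0)$, with $\operatorname{Re}\phi>q^\eta$ if there is liquid. The right sides of \eqref{EL} satisfy
\[
S_{ii}=\rho m_*+O(\eta),\quad S_{ij}+\sigma=2(c_*-m_*)+O(\eta),\quad S_{iL}+\sigma=c_*-m_*+O(\eta).
\]
So the equations for $\zeta$ define an analytic contraction, whose values and derivatives are $O(\Theta e^{-\gamma\Theta})$. Substitute its fixed point in \eqref{E}, in $\bar d$, in \eqref{EL} on $L\times L$, and in the difference of \eqref{VE} between a cell and $L$. Using \eqref{D}, we obtain the stated formulas with analytic errors $O(q^\gamma)$. Here $\gamma$ does not decrease with $\eta$, because $\Theta\ge\log\frac{1-q}q$ and $|q/\phi|\le q^{1-\eta}$. Cauchy's estimates for three derivatives lose at most a factor $O(q^{-3\eta})$, so the errors are negligible when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
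Proposition~\ref{P:sym} gives the first sentence of (a). Cells are not allowed when $\tau<\tau_1$, and liquid is not allowed when $\tau>\tau_2$. In between, $\bar d\to\bar d_*$ forces $\phi\to\phi_*$. The cells have Lebesgue measure $\sim qm_*$, and evaluating $m_*$ gives (c).

For a minimizing mixture, the points $(\phi\pm qm,m,d)$ represent graphons with $k\mp1$ cells. The corresponding second difference of $\widehat E$ is nonnegative, so by \eqref{phi}
\begin{equation}\label{second}
\frac d{\Theta\phi}\le2b(m-d)^2+O(q^\gamma).
\end{equation}
Since $\Theta=O(\log(1/q))$, this is impossible when $b=0$, which completes (a). For $b>0$ it gives $\Theta\phi\ge\gamma$.

For the other parts we need the second derivative of $E_0$ in a direction $(\dot\phi,\dot m,\dot d)$. Put $\dot e=(1-\phi)\dot m+\phi\dot d-(m-d)\dot\phi$. Up to negligible changes in the last two coefficients, this derivative is
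\begin{equation}\label{hess}
\begin{split}
&2\kappa(1-\phi)\dot m^2+\Bigl(2+\frac1{\Theta d}\Bigr)\phi\dot d^2+2b\dot e^2-\frac d{\Theta\phi}\dot\phi^2\\
&\qquad-2(2\kappa m-\alpha)\dot\phi\dot m+2\Bigl(2(d-c)+\frac{\log(d/\phi)-1}\Theta\Bigr)\dot\phi\dot d .
\end{split}
\end{equation}

\emph{Each minimizer lies on a locally unique analytic branch of critical points with the same $k$.} This is clear for constants, and it follows from Lemma~\ref{L:red} for solids. For a mixture, fixing $k$ is the linear constraint $\dot\phi=-(1-\phi)\dot m/m$. It gives $\dot e=\phi\dot d-(2m-d)\dot\phi$. Put $\mathcal N=(1-\phi)\dot m^2+\phi\dot d^2$.

The second line of \eqref{hess} is $o(\mathcal N)$, by $2\kappa m-\alpha\to0$, \eqref{r2} and $\Theta\phi\ge\gamma$. The Hessian of $R$ is also $o(\mathcal N)$. Indeed $R(1,m,d)$ does not depend on $m$, so $R_{mm}$ and $R_{md}$ are $O((1-\phi)q^\gamma)$. If $\phi_0>0$, the negative term in the first line is $o(\mathcal N)$. If $\phi_0=0$, then
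\[
2b\dot e^2\ge2b(m-d)^2\dot\phi^2-o(\mathcal N),
\]
which absorbs that term by \eqref{second}. So the Hessian at fixed $k$ is positive definite, and the analytic implicit function theorem applies.

\emph{Distinct minimizers have distinct edge densities.} Suppose two minimizers at the same parameters have the same $\bar d$, and hence the same $c$ and $\alpha$. If both are solids, \eqref{r1} shows that they have the same $m$, so they coincide.

If exactly one is a solid, the other is a mixture with $\phi\to0$. For each of them, compare with $k\pm1$ cells at fixed $\phi$ and $d$. This gives $\partial_m\widehat E=O(q)$, that is, $2\kappa m=\alpha+O(q^\gamma)$. Then \eqref{r1} gives $\phi(m-d)=O(q^\gamma)$ for the mixture, contradicting $\Theta\phi\ge\gamma$.

Now suppose neither is a solid and they are not both constant. Write them as $(\phi,m,d)$ and $(\phi+\dot\phi,m+\dot m,d+\dot d)$ with $\dot\phi\ge0$. Take $\dot m=0$ if the second is constant, and put $\Delta=\dot\phi+|\dot m|+|\dot d|$. By \eqref{r2},
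\[
2\dot d=\Theta^{-1}\log(1+\dot\phi/\phi)+o(\Delta).
\]
If both are mixtures, \eqref{r3} gives $\kappa m_*\dot m=-c_*\dot d+o(\Delta)$. In either case $\Delta=O(\dot\phi)$, $\phi\dot d=o(\Delta)$ and $\dot m\le o(\Delta)$. So \eqref{r1} gives $0\le-(m_*-c_*-o(1))\dot\phi$, and $\Delta=0$.

\emph{Part (b).} Fix a point of $\cR_\varepsilon$. Nearby, $k$ is bounded, and the masses of the parts are bounded below. Hence a convergent sequence of maximizers eventually has the same type as its limit. By compactness and the first claim, the point has finitely many maximizers, and all nearby maximizers lie on their branches. So locally $\psi_\infty$ is the maximum of finitely many analytic functions, one for each maximizer. Their $\beta_1$-derivatives are the edge densities, which are distinct. Any two of them therefore agree on an analytic curve. Along that curve each other difference vanishes identically or at isolated points. This proves (b).

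\emph{Part (d).} By (c) we may assume $\tau_1\le\tau\le\tau'$. Any two distinct minimizers then converge to the same point $(\phi_*,m_*,c_*)$, with $\phi_*>0$. If one is constant, give it the value of $m$ of the other. Their difference satisfies $|\dot m|=O(|\dot\phi|+|\dot d|)$. For two mixtures this follows from \eqref{r3}, where the $m$-derivative of the left side tends to $-2\kappa m_*-4bm_*(1-\phi_*)<0$.

Along the segment joining them, the first three terms of \eqref{hess} sum to at least $\gamma(\dot\phi^2+\dot d^2)$, since $b>0$. The other terms, and the Hessian of $R$, are $o(\dot\phi^2+\dot d^2)$. Thus $\widehat E$ is strictly below the minimum of $E$ inside the segment, and $k$ cannot take an integer value there. So the two numbers of cells differ by exactly one.

Finally fix $q$ and $1\le k\le\gamma/q$. In the given interval of $\lambda$, consider the values admitting a maximizer with fewer than $k$ cells, and those admitting one with more than $k$ cells. These sets are closed and disjoint, and both are nonempty by (c). Some open interval meets neither.
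\end{proof}

We turn to triangle-free graphs, keeping the rescaled measure. Let $f$ be a symmetric kernel whose entries and row $L^1$ norms are bounded, and let $\langle F\rangle_f$ be the product of the $\langle F_i\rangle$ computed with $f$ in place of $U$. Then
\begin{equation}\label{forest}
\langle F\rangle_f=\begin{cases}
O\bigl(q\int(\int f_{xy}\,dy)^2dx\bigr)&\text{if $F$ is a forest with at least two edges},\\
O\bigl(q\iint f^2\bigr)&\text{if $F$ contains a cycle}.
\end{cases}
\end{equation}
For the first bound, integrate out two leaves on different edges and apply $|aa'|\le(a^2+a'^2)/2$ to the resulting factors. For the second, apply the same inequality to two edges of a cycle. In both cases finish by integrating along a spanning forest.

Put $\Phi(x)=\sum_{F\subset E(H)}(-1)^{|F|}x^{r(F)}$, a rescaling of the chromatic polynomial. Kim \cite{Ki} proved $t(H,W)\ge\Phi(1-e(W))$ at high density when the girth is odd; see \cite{IKY} for odd cycles. We need a version with a remainder, for kernels with comparable degrees. With $P_g$ the path on $g$ vertices, put
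\[
\Var=q\int(d_x-\bar d)^2dx,\quad
\ch=q\iiint U_{xy}U_{xz}(1-U_{yz}),\quad
\Gamma=\langle P_g\rangle-\langle C_g\rangle\ge0 .
\]

\begin{lemma}\label{L:odd}
Let $H$ have odd girth $g\ge5$, and let $U$ be any $[0,1]$-valued kernel with $1/2\le d_x\le2$. Then $\ch\le C(\Gamma+\Var)$, and
\[
t(H,1-U)=\Phi(q\bar d)+(A+O(q))\,q^2\Var+(N+O(q))\,q^{g-1}\Gamma .
\]
\end{lemma}

\begin{proof}
The operator $M$ with kernel $U_{xy}/\sqrt{d_xd_y}$ has spectrum in $[-1,1]$ and fixes $d^{1/2}$. The component of $d^{-1/2}$ orthogonal to $d^{1/2}$ has squared norm $O(\Var/q)$. So the numbers $a_j=q\,(d^{-1/2},M^{j-1}d^{-1/2})$ agree up to $O(\Var)$. Moreover
\[
b_j:=a_j-q\tr M^j=q\int\frac{U_{x_1x_2}\cdots U_{x_{j-1}x_j}(1-U_{x_jx_1})}{d_{x_1}\cdots d_{x_j}}\ge0 .
\]
Since $2z^g\le z^2+z^3$ on $[-1,1]$, we get $2b_g\ge b_3-O(\Var)$. As $b_g\asymp\Gamma$ and $b_3\asymp\ch$, the first claim follows.

For a tree $T$, expanding around the constant $q\bar d$ and using \eqref{forest} gives $\langle T\rangle=\bar d^{\,|T|}+O(\Var)$. For the path with two edges the error is exactly $\Var$.

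If $T$ is a spanning tree of $F$, then $0\le\langle T\rangle-\langle F\rangle\le C\,\ch$. To see this, let an edge of $F\setminus T$ join the ends of the path $x_0\cdots x_j$ in $T$. We have
\[
U_{x_0x_1}(1-U_{x_0x_j})\le\sum_{i=2}^jU_{x_0x_{i-1}}(1-U_{x_0x_i}).
\]
Multiply by the other edges of $T$. Each term then contains the induced path $x_0x_{i-1}x_i$ with trees attached, so it contributes $O(\ch)$.

Insert these estimates in the expansion of $t(H,1-U)$. An edge set containing a cycle has $r(F)\ge g$ unless it is one of the $N$ shortest cycles. The resulting error $O(q^g\ch)$ is absorbed by the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $H$ is a forest or has even girth, Fox and Wei \cite{FW} proved that there is $\delta>0$ with $t(H,W)\ge e(W)^p$ whenever $e(W)>1-\delta$. By \eqref{deg}, maximizers then have $\cE\ge0$ for small $q$, so they are constant. (If $A=0$, then $H$ is a matching and $\cE\ge0$ always.)

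Let the girth $g\ge5$ be odd. Since $\rho=0$, \eqref{EL} shows that $d_x>d_{x'}+Cq$ would imply $U_x<U_{x'}$. So the degrees of a minimizer differ by $O(q)$, and $S_{xy}+\sigma=-2(1+b)(\bar d-1)+O(q)$. The left side has the sign of $U_{xy}-q$. Hence, for every $\lambda$,
\begin{equation}\label{reg}
d_x=1+O(q)\quad\text{for all }x .
\end{equation}

\emph{Part (a).} With $f=U-q$ we have $\cE=\sum_{|F|\ge2}(-1)^{|F|}u^{p-|F|}q^{r(F)}\langle F\rangle_f$. By \eqref{forest}, the forests have a nonnegative sum. By \eqref{reg}, every eigenvalue of $f$ is at most $1+O(q)$. Therefore
\[
\cE\ge-(N+O(q))\,q^g\iint f^2 .
\]
Hoeffding's bound $D_q(a)\ge(a-q)^2\log\frac{1-q}q$ \cite{Ho} shows that the entropy term of $J$ is at least $q^2\log\frac{1-q}q\iint f^2$. This gives the lower bound on the freezing value of $\lambda$.

Conversely, let $k=\lfloor1/q\rfloor$, and let $U$ equal $kq$ on $k$ equal diagonal blocks and $0$ elsewhere. The forest terms vanish and $\tr f^g=k-1$, so $\cE=-(N+O(q))q^{g-1}$. The entropy term is $(1+o(1))q\log(1/q)$. This gives the upper bound.

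\emph{Part (b).} Fix a large $k$, and use Lebesgue measure in this part. Define $q_k$ by $p(1-q_k)^{p-1}=-\Phi'(1/k)$, so that $q_k\sim1/k$. Let $U_0$ be the union of $k$ equal cliques $Q_i$, and let $\Lambda(U)=\cE(1-U)-\cE(1-U_0)$ at $q=q_k$. Since $\Phi''(0)>0$, Lemma~\ref{L:odd} gives, with $\gamma_k>0$,
\begin{equation}\label{stab}
\Lambda(U)\ge\gamma_k\Bigl[\int\Bigl(\int U_{xy}\,dy-\frac1k\Bigr)^2dx+\iiint U_{xy}U_{xz}(1-U_{yz})\Bigr]
\end{equation}
whenever all degrees lie in $[1/(2k),2/k]$. By the inequalities \eqref{w}, applied to $U$, the right side vanishes only at $U_0$.

Let $q\to q_k$ and $\lambda\to\infty$. By \eqref{reg} and \eqref{stab}, minimizers converge to $U_0$ in cut distance. Since $U_0$ is a $0$--$1$ step function, they converge in $L^1$ after relabeling.

Let $G_U(f)$ be the derivative of $\Lambda$ when a small proportion of new vertices with row $f$ is added to $U$. Stationarity under reweighting gives $G_U(U_x)\to0$ uniformly in $x$. Hence $G_{U_0}(U_x)\to0$ uniformly as well. Differentiating \eqref{stab} gives
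\[
G_{U_0}(U_x)\ge\gamma_k\Bigl[\Bigl(\sum_is_i-\frac1k\Bigr)^2+\sum_{i\ne j}s_is_j\Bigr],\qquad s_i=\int_{Q_i}U_{xy}\,dy .
\]
So every row is within $o(1)$ in $L^1$ of some $1_{Q_i}$. Reassign the vertices to cells accordingly.

By \eqref{stab}, $\Lambda$ grows linearly when the value of $U_0$ within cells is lowered, or its value between cells is raised. Theorem~\ref{TCD} therefore gives $|U-U_0|\le e^{-\gamma\lambda}$ everywhere, with $U_0$ adapted to the new cells. As in Proposition~\ref{P:sym}, $U$ is a step function on these cells.

Consider $k$-step kernels with masses near $1/k$ and values within $e^{-\gamma\lambda}$ of those of $U_0$. On this convex set of parameters $J/\lambda$ is strictly convex. Indeed its Hessian in the masses is uniformly positive definite, by \eqref{stab} and continuity. Its second derivative in a value $a$ is of order $1/(\lambda a(1-a))$, which dominates the squares of the mixed derivatives, these being $O(1+|\logit a|/\lambda)$. So the minimizer is unique and invariant under permutations of the cells. It is thus a $k$-solid for all $q$ near $q_k$ and all large $\lambda$.

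\emph{Part (c).} Return to the rescaled measure. Let $1/q=k+\frac14$ with $k\to\infty$, and take $\lambda\ge q^{-g-2}$. Our competitor is modeled on a construction for five-cycles in \cite{BDLP}. It has $k-1$ cliques of mass $1$, and two cliques of mass $5/8$ joined with value $3/5$. All its degrees equal $1$, and the trace of its $g$th power is $k+4^{-g}$.

Since $\Phi(x)=(1-x)^p+O(x^{g-1})$, we have
\[
\Phi(q\bar d)-\Phi(q)+pu^{p-1}q(\bar d-1)\ge\gamma q^2(\bar d-1)^2-O(q^{2g-4}).
\]
Comparison with the competitor through Lemma~\ref{L:odd} shows that a minimizer satisfies $q\int(d_x-1)^2dx=O(q^3)$ and $\Gamma\le q(\frac14-4^{-g}+o(1))$. So $\langle P_g\rangle=1+o(q)$, and
\begin{equation}\label{trace}
\tr U^g\ge k+4^{-g}-o(1).
\end{equation}
In particular $U$ is not constant.

Suppose $1-U$ has $j$ cells of mass $m$ and a liquid part of mass $M\ge0$. Then $U$ has an eigenvalue $\nu\in[0,mU_{ii}]$ of multiplicity $j-1$, a top eigenvalue $1+o(1)$, and at most one further nonzero eigenvalue, which is at most $\min(M,1)+o(1)$. From \eqref{reg}, \eqref{trace} and $j\nu\le jm\le k+\frac14$ we get $\nu\to1$ and $j\sim k$. The common degree of the cells is therefore $1+o(q)$.

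Put $\ell=j(1-\nu)$. Then $\ell\ge-o(1)$, and
\[
\tr U^g\le j-4\ell+\min(M,1)+o(1).
\]
Since $\nu\le m$, we have $\ell\ge j-k-\frac14+M$. If $M\le1$, each liquid vertex sends degree at least $1-M-o(1)$ to the cells, so also $\ell\ge M(1-M)-o(1)$. For $j=k$ these two bounds give $\ell\ge M/2-o(1)$. In each of the cases $j<k$, $j=k$ and $j>k$ we obtain $\tr U^g\le k+o(1)$, contradicting \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By Theorems~\ref{T2} and~\ref{T3}, for infinitely many $k$ there is a nonempty open set $O_k$ on which the unique maximizer is a $k$-solid. We may take $\psi_\infty$ analytic on $O_k$, by Theorem~\ref{T2}(b) or by the positive definite Hessian in the proof of Theorem~\ref{T3}(b). We may also take $O_k$ connected.

Let $W_{a,a'}$ have $k$ equal parts, with value $a$ within parts and $a'$ between them. It suffices to show that some $W_{a,a'}$ is a maximizer at every point of the phase containing $O_k$. That phase then contains no other $O_{k'}$.

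Let $O$ be the interior of the set of such points, and let $\beta$ be a limit point of $O$ in the phase. By Theorem~\ref{T1} the phase lies below the freezing curve. So every maximizer $W_{a,a'}$ at $\beta$ has $a\ne a'$. Its entropy has nonzero derivative in the direction that fixes $e$, and by stationarity so does $t(H,\cdot)$. Thus $\pi:(a,a')\mapsto(e,t(H,\cdot))$ has an analytic local inverse there.

These maximizers form a compact set on which $\pi=\nabla\psi_\infty(\beta)$, so there are finitely many. For each of them, subtract from $\psi_\infty$ the value of the functional in \eqref{var} at $\pi^{-1}(\nabla\psi_\infty)$. This gives finitely many analytic functions on a small disc around $\beta$. Their product vanishes on the intersection of the disc with $O$. So one of them vanishes identically, and $\beta\in O$. Hence $O$ is both open and closed in the phase, and equals it.
\end{proof}

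\section{Summary}

The phase found by Radin and Yin reaches down to a single freezing curve, which is absent exactly when $H$ is Sidorenko. Unlike the attractive transition curve, it has no critical point. At high density the shortest cycles of $H$ decide what happens beyond it. Even girth prevents freezing there, and odd girth produces infinitely many phases.

When $H$ contains a triangle, all transitions at high density are of first order. The edge--triangle model passes directly from fluid to solid. For any other such $H$, pairs of disjoint edges penalize changes in the total edge density, through the term $b(\bar d-1)^2$ in \eqref{E}. Liquid and solid then share the vertex set, and freezing takes at least a constant multiple of $1/q$ separate transitions.

We have not obtained the phase diagram in the whole plane. The argument gives no explicit value of $\varepsilon(H)$, and outside $\cR_\varepsilon$ it does not identify the maximizers below the freezing curve. For odd girth at least five, Theorem~\ref{T3}(c) shows that further structures occur even at high density, and we have not classified them.

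\begin{thebibliography}{99}
\bibitem{AR} D. Aristoff and C. Radin (2013). Emergent structures in large networks. \emph{J. Appl. Probab.} \textbf{50}.
\bibitem{BDLP} P. Bennett, A. Dudek, B. Lidick\'y and O. Pikhurko (2020). Minimizing the number of 5-cycles in graphs with given edge-density. \emph{Combin. Probab. Comput.} \textbf{29}.
\bibitem{CD} S. Chatterjee and P. Diaconis (2013). Estimating and understanding exponential random graph models. \emph{Ann. Statist.} \textbf{41}.
\bibitem{Ch} B. Chin (2026). A first order phase transition for lower tails in sparse random graphs. arXiv:2610.27457.
\bibitem{Fi} H. Finner (1992). A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} \textbf{20}.
\bibitem{FW} J. Fox and F. Wei (2017). On the local approach to Sidorenko's conjecture. \emph{Electron. Notes Discrete Math.} \textbf{61}.
\bibitem{Ho} W. Hoeffding (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}.
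\bibitem{HL} D. Huang and S. Li (2026). The lower tail of triangle counts in sparse random graphs. arXiv:2610.32879.
\bibitem{IKY} S. Im, T. Kim and H. Yang (2026). Goodman-type lower bounds for odd cycles I: The dense regime. arXiv:2610.18277.
\bibitem{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun (2017). The phases of large networks with edge and triangle constraints. \emph{J. Phys. A} \textbf{50}.
\bibitem{Ki} T. Kim (2026). Goodman-type lower bounds for graph homomorphism densities. arXiv:2611.17885.
\bibitem{KP} M. Kwan and H. T. Pham (2026). Nonlinear lower-tail large deviations at criticality. arXiv:2610.10233.
\bibitem{OA} OpenAI (2026). A counterexample to Sidorenko's conjecture. Preprint, github.com/openai/math.
\bibitem{RS} C. Radin and L. Sadun. Emergence in graphs with near-extreme constraints. Preprint.
\bibitem{RY} C. Radin and M. Yin (2013). Phase transitions in exponential random graphs. \emph{Ann. Appl. Probab.} \textbf{23} 2458--2471.
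\bibitem{YRF} M. Yin, A. Rinaldo and S. Fadnavis (2016). Asymptotic quantization of exponential random graphs. \emph{Ann. Appl. Probab.} \textbf{26}.
\end{thebibliography}

\end{document}
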